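# A short proof of the two-out-of-three theorem for derived Hom complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen and Soto Levins proved that Foxby's formulas for the homological dimensions of $\mathbf R\mathrm{Hom}(M,N)$ and $M\otimes^{\mathbf L}N$ over a local ring are two-out-of-three statements, with no boundedness assumption on these complexes. We give a short proof that also recovers the formulas. It rests on a symmetry of the evaluation morphism. It uses no completion, dualizing complexes, Gorenstein dimensions, or Auslander and Bass categories.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring. Write $\mathsf D^{\mathrm f}_{\mathrm b}$ for the full subcategory of the derived category of $R$ consisting of complexes with finitely generated total homology. "Nonzero" means not acyclic, and a dimension is "finite" if it is $<\infty$.

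**Theorem** (Christensen and Soto Levins). *Let $M,N\in\mathsf D^{\mathrm f}_{\mathrm b}$ be nonzero. Set $X=\mathbf R\mathrm{Hom}_R(M,N)$ and $Y=M\otimes_R^{\mathbf L}N$.*

**(a)** *If two of $\operatorname{pd}M$, $\operatorname{pd}N$, $\operatorname{pd}X$ are finite, then so is the third, $X$ is perfect, and*
$$\operatorname{pd}X=\operatorname{pd}N-\inf M.$$

**(b)** *If two of $\operatorname{id}M$, $\operatorname{id}N$, $\operatorname{pd}X$ are finite, then so is the third, $X$ is perfect, and*
$$\operatorname{pd}X=\operatorname{id}M-\operatorname{depth}N.$$

**(c)** *If two of $\operatorname{id}M$, $\operatorname{pd}N$, $\operatorname{id}Y$ are finite, then so is the third, $Y$ is in $\mathsf D^{\mathrm f}_{\mathrm b}$, and*
$$\operatorname{id}Y=\operatorname{id}M-\inf N.$$

These are Theorem 3.2, Corollary 3.4 and Theorem 3.6 of [CS]. Part (b) is the headline result of that paper. The difficulty is that $X$ and $Y$ are not known in advance to have bounded homology.

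### Previous work

The formulas are due to Foxby, under the assumption that $\operatorname{pd}M$ is finite in (a), $\operatorname{id}N$ in (b), and $\operatorname{pd}N$ in (c); see [F, 4.1, 4.2] and [CFH, 16.4.19]. It was also known that $M$ is perfect if $\mathbf R\mathrm{Hom}(M,R)$ is perfect; see [AIL, 4.1]. Results under conditions on the homology of $X$ appear in [DHM], [HJM], [K], and in work of Martins, Mendoza-Rubio and Nason described in [CS].

To my knowledge, the only previous proof of the full theorem is the one in [CS]. It passes to the completion to obtain a dualizing complex. It then uses the relation between Gorenstein projective dimension and the unbounded Auslander category, the equivalence of that category with the unbounded Bass category, and Grothendieck duality. Boundedness finally comes from a theorem of Avramov, Iyengar and Lipman [AIL, 3.3]. Part (c) needs a further boundedness argument, and Foxby's formulas are quoted.

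### What is new

The proof below replaces that machinery with one observation. Write $A^*=\mathbf R\mathrm{Hom}(A,R)$ and consider the evaluation morphism
$$\theta_{A,B}\colon A^*\otimes^{\mathbf L}B\longrightarrow\mathbf R\mathrm{Hom}(A,B).$$
Then $\theta_{k,W^*}$ and $\theta_{W,k^*}$ are the same morphism. The first is invertible for degree reasons when $W^*$ has finite flat dimension. The second has a shift of $\theta_{W,k}$ as a direct summand. If $\mathrm H(W)$ has finite length, it follows that $\theta_{W,W}$ is invertible, and so $W$ is perfect. A Koszul complex reduces (a) to this case, and Matlis duality turns (b) and (c) into instances of (a).

The other ingredients are classical. The isomorphism $\theta_{k,-}$ underlies Foxby's proof of the Auslander–Buchsbaum formula; see [AIL, 1.3]. The use of Koszul complexes and thick subcategories is in the style of [DGI]. Invertibility of $\theta_{W,W}$ is the usual dualizability test for perfection; compare [AV, §2]. These steps are all proved below.

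The theorems of [CS] on Gorenstein dimensions are bypassed, and I do not reprove them. Section 5, which is not needed for the Theorem, supplies an argument for the extension of (a) stated in [CS, Remark 3.3].

## 2. Conventions and textbook facts

Complexes are graded homologically, Hom and $\otimes$ are over $R$, and $\inf Z=\inf\{i\mid \mathrm H_i(Z)\ne0\}$.

Dimensions of unbounded complexes are those of [AF] and [CFH], as in [CS]. Thus $\operatorname{pd}Z\le n$ (respectively $\operatorname{fd}Z\le n$) means that $Z\simeq P$ for a semi-projective (respectively semi-flat) complex $P$ with $P_i=0$ for $i>n$. No lower bound on $P$ is required. Injective dimension is defined dually. One has $\operatorname{fd}Z\le\operatorname{pd}Z$.

A complex $P$ is *perfect* if it is isomorphic in the derived category to a bounded complex of finitely generated free modules. Then $P^{**}\simeq P$ and $\mathbf R\mathrm{Hom}(P,-)\simeq P^*\otimes^{\mathbf L}-$. The functor $P\otimes^{\mathbf L}-$ preserves $\mathsf D^{\mathrm f}_{\mathrm b}$, and it preserves finiteness of each of the three dimensions.

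We use the following standard facts; see [CFH].

**Minimal resolutions.** Each nonzero $Z\in\mathsf D^{\mathrm f}_{\mathrm b}$ has a minimal free resolution $F$. This is a bounded below complex of finitely generated free modules with $\partial F\subseteq\mathfrak mF$. The infimum and supremum of
$$\{i\mid F_i\neq0\}=\{i\mid\operatorname{Tor}_i(k,Z)\ne0\}$$
are $\inf Z$ and $\operatorname{pd}Z$. In particular, $Z$ is perfect if and only if $\operatorname{pd}Z$ is finite. Tensor products and duals of minimal complexes are minimal. Hence, for $P$ nonzero and perfect and $Z\in\mathsf D^{\mathrm f}_{\mathrm b}$,
$$\operatorname{pd}(P\otimes^{\mathbf L}Z)=\operatorname{pd}P+\operatorname{pd}Z,\qquad \operatorname{pd}P^*=-\inf P.\tag{1}$$
Here $\operatorname{pd}0=-\infty$.

**Bass numbers.** For nonzero $Z\in\mathsf D^{\mathrm f}_{\mathrm b}$, the infimum and supremum of $\{i\mid\operatorname{Ext}^i(k,Z)\neq0\}$ are $\operatorname{depth}Z$ and $\operatorname{id}Z$.

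**The Koszul complex.** Let $K$ be the Koszul complex on a minimal set of $e$ generators of $\mathfrak m$. Then $\operatorname{pd}K=e$ and $\operatorname{pd}K^*=0$. For every complex $Z$, the ideal $\mathfrak m$ kills the homology of $K\otimes Z$ and of $K^*\otimes Z$.

**Matlis duality.** Let $Z^\vee=\operatorname{Hom}(Z,E)$, where $E$ is the injective hull of $k$. This functor is faithful and exact, and it preserves length. If each $\mathrm H_i(Z)$ has finite length, then $Z^{\vee\vee}\simeq Z$. For all complexes $A$ and $B$, adjunction gives
$$\mathbf R\mathrm{Hom}(A,B^\vee)\simeq(A\otimes^{\mathbf L}B)^\vee\simeq\mathbf R\mathrm{Hom}(B,A^\vee).\tag{2}$$

For any complex, the flat and injective dimensions are the suprema of the degrees in which $\operatorname{Tor}_i(V,-)$, respectively $\operatorname{Ext}^i(V,-)$, is nonzero for some module $V$ [AF, 2.4.F, 2.4.I]. So (2) gives, for every complex $Z$,
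$$\operatorname{fd}Z=\operatorname{id}Z^\vee.\tag{3}$$
This is needed only for (c).

## 3. The key lemma

The morphism $\theta_{A,B}$ is natural in both variables and compatible with exact triangles. If $A$ is semi-projective and $B$ is semi-flat, it is represented by the chain map
$$\operatorname{Hom}(A,R)\otimes B\longrightarrow\operatorname{Hom}(A,B),\qquad f\otimes b\longmapsto\bigl(a\mapsto(-1)^{|a||b|}f(a)b\bigr).$$

For all complexes $A$ and $B$,
$$\theta_{A,B^*}\text{ is invertible}\iff\theta_{B,A^*}\text{ is invertible},\tag{4}$$
because both are the product morphism $A^*\otimes^{\mathbf L}B^*\to(A\otimes^{\mathbf L}B)^*$.

To check this, take $A$ and $B$ semi-projective, and choose semi-projective resolutions $\alpha\colon P\to\operatorname{Hom}(A,R)$ and $\beta\colon Q\to\operatorname{Hom}(B,R)$. The middle map in
$$P\otimes Q\xrightarrow{\ \simeq\ }\operatorname{Hom}(A,R)\otimes Q\longrightarrow\operatorname{Hom}(A,Q)\xrightarrow{\ \simeq\ }\operatorname{Hom}(A\otimes B,R)$$
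represents $\theta_{A,B^*}$. The composite sends $p\otimes q$ to the functional
$$a\otimes b\longmapsto(-1)^{|a||q|}\,\alpha(p)(a)\,\beta(q)(b).$$
Exchanging $A$ and $B$ gives the same map, up to the commutativity isomorphisms for $\otimes$. This proves (4).

**Lemma 1.** *Let $W$ be a complex with $\operatorname{fd}W^*<\infty$.*

(i) *The morphism $\theta_{W,k}$ is invertible.*

(ii) *If the total homology $\mathrm H(W)$ has finite length, then $W$ is perfect.*

*Proof.* (i) Let $G$ be the minimal free resolution of $k$. Choose a semi-flat complex $P\simeq W^*$ with $P_j=0$ for $j\gg0$. In degree $n$, the chain map representing $\theta_{k,W^*}$ is
$$\bigoplus_{i\ge0}\operatorname{Hom}(G_i,R)\otimes P_{n+i}\longrightarrow\prod_{i\geq0}\operatorname{Hom}(G_i,P_{n+i}).$$
Only finitely many terms are nonzero, and each $G_i$ is free of finite rank, so this map is bijective. By (4), $\theta_{W,k^*}$ is invertible.

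Now $k^*\simeq\operatorname{Hom}(k,I)$, for an injective resolution $I$ of $R$, is a complex of $k$-vector spaces. It is not acyclic, since $\operatorname{Ext}^{\operatorname{depth}R}(k,R)\ne0$. It therefore has a shift of $k$ as a direct summand, and so $\theta_{W,k}$ is invertible.

(ii) The class of complexes $B$ for which $\theta_{W,B}$ is invertible is closed under shifts and cones, and it contains $k$. By composition series and truncation, it contains every complex whose total homology has finite length. In particular, it contains $W$.

Let $F$ be the minimal free resolution of $W$. We have shown that
$$\operatorname{Hom}(F,R)\otimes F\longrightarrow\operatorname{Hom}(F,F)$$
is a quasi-isomorphism. Hence $1_F=\varphi+\partial h+h\partial$ for some $h$, where $\varphi$ is the image of a finite sum of elementary tensors. Such a $\varphi$ vanishes on $F_i$ for $i\gg0$. For these $i$, minimality gives $F_i\subseteq\mathfrak mF_i$, so $F_i=0$ by Nakayama's lemma. ∎

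## 4. Proof of the Theorem

### Part (a)

We first prove the following for all nonzero $M,N\in\mathsf D^{\mathrm f}_{\mathrm b}$:
$$N\text{ perfect and }\operatorname{fd}\mathbf R\mathrm{Hom}(M,N)<\infty\quad\Longrightarrow\quad M\text{ perfect}.\tag{5}$$
The complex $W=K\otimes N^*\otimes^{\mathbf L}M$ has total homology of finite length, and $W^*\simeq K^*\otimes\mathbf R\mathrm{Hom}(M,N)$ has finite flat dimension. By Lemma 1, $W$ is perfect. By (1), so is $M$.

Thus any two of the conditions in (a) imply that $M$ is perfect. Whenever $M$ is perfect, $\mathbf R\mathrm{Hom}(M,N)\simeq M^*\otimes^{\mathbf L}N$ is in $\mathsf D^{\mathrm f}_{\mathrm b}$, and (1) gives
$$\operatorname{pd}\mathbf R\mathrm{Hom}(M,N)=\operatorname{pd}N-\inf M,\tag{6}$$
where both sides may be infinite. So $\operatorname{pd}X$ is finite if and only if $\operatorname{pd}N$ is. At least one of them is finite by hypothesis, and (a) follows. ∎

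### Exchanging injective and projective dimension

For a complex $Z$ with degreewise finitely generated homology, put
$$Z^\dagger=(K^*\otimes Z)^\vee.$$
Each homology module of $K^*\otimes Z$ has finite length, so
$$(Z^\dagger)^\vee\simeq K^*\otimes Z.\tag{7}$$

**Lemma 2.** *If $Z\in\mathsf D^{\mathrm f}_{\mathrm b}$ is nonzero, then $Z^\dagger$ is a nonzero object of $\mathsf D^{\mathrm f}_{\mathrm b}$, and*
$$\operatorname{pd}Z^\dagger=\operatorname{id}Z+e,\qquad\inf Z^\dagger=\operatorname{depth}Z.$$

*Proof.* The total homology of $K^*\otimes Z$ has finite length, and it is nonzero by (1). The same therefore holds for $Z^\dagger$. By (2) and (7),
$$(k\otimes^{\mathbf L}Z^\dagger)^\vee\simeq\mathbf R\mathrm{Hom}(k,K^*\otimes Z)\simeq\mathbf R\mathrm{Hom}(k\otimes K,Z).$$
The differential of $k\otimes K$ is zero, so
$$\operatorname{Tor}_i(k,Z^\dagger)^\vee\cong\bigoplus_{j=0}^e\operatorname{Ext}^{i-j}(k,Z)^{\binom ej}.$$
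Take the supremum and the infimum of the degrees $i$ in which the two sides are nonzero. ∎

### Part (b)

By (2) and (7),
$$\mathbf R\mathrm{Hom}(N^\dagger,M^\dagger)\simeq\mathbf R\mathrm{Hom}(K^*\otimes M,K^*\otimes N)\simeq K\otimes K^*\otimes X.\tag{8}$$
Suppose that $\operatorname{id}M$ and $\operatorname{pd}X$ are finite. Then $M^\dagger$ is perfect by Lemma 2, and the complex (8) has finite flat dimension. By (5), $N^\dagger$ is perfect, so $\operatorname{id}N$ is finite.

Thus any two of the conditions in (b) imply that $\operatorname{id}N$ is finite. Then $N$ has a bounded injective resolution, so $X\in\mathsf D^{\mathrm f}_{\mathrm b}$. As $N^\dagger$ is perfect, (1), (8), (6) and Lemma 2 give
$$e+\operatorname{pd}X=\operatorname{pd}M^\dagger-\inf N^\dagger=e+\operatorname{id}M-\operatorname{depth}N.$$
This is the required formula. It also shows that $\operatorname{pd}X$ is finite if and only if $\operatorname{id}M$ is. ∎

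### Part (c)

The complex $Y$ has degreewise finitely generated homology, and (2) gives
$$Y^\dagger\simeq\mathbf R\mathrm{Hom}(N,M^\dagger).\tag{9}$$
Suppose that $\operatorname{id}M$ and $\operatorname{id}Y$ are finite. Then $M^\dagger$ is perfect, and $\operatorname{fd}Y^\dagger=\operatorname{id}(K^*\otimes Y)$ is finite by (3) and (7). By (5), $N$ is perfect.

Thus any two of the conditions in (c) imply that $N$ is perfect. Then $Y$ is in $\mathsf D^{\mathrm f}_{\mathrm b}$, and it is nonzero by (1). Lemma 2, (9) and (6) give
$$e+\operatorname{id}Y=\operatorname{pd}Y^\dagger=\operatorname{pd}M^\dagger-\inf N=e+\operatorname{id}M-\inf N.$$
This is the required formula. It also shows that $\operatorname{id}Y$ is finite if and only if $\operatorname{id}M$ is. ∎

## 5. A complement: derived reflexive targets

A complex $N\in\mathsf D^{\mathrm f}_{\mathrm b}$ is *derived reflexive* if $N^*\in\mathsf D^{\mathrm f}_{\mathrm b}$ and the biduality morphism $N\to N^{**}$ is invertible.

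The next statement appears in [CS, Remark 3.3] as a by-product of the proof of (a). That proof would apply [CS, Lemma 3.1], which says that $W\in\mathsf D^{\mathrm f}_{\mathrm b}$ is perfect if $\operatorname{pd}W^*$ is finite, to $W=M\otimes^{\mathbf L}N^*$. But this $W$ is not known in advance to have bounded homology, and the lemma fails for the unbounded complex $\bigoplus_{i\ge0}\Sigma^iR$. An additional argument is therefore needed. Lemma 1(i), which has no boundedness hypothesis, supplies it.

**Proposition.** *Let $M,N\in\mathsf D^{\mathrm f}_{\mathrm b}$ be nonzero, with $N$ derived reflexive. If $\operatorname{pd}\mathbf R\mathrm{Hom}(M,N)$ is finite, then $M$, $N$ and $\mathbf R\mathrm{Hom}(M,N)$ are perfect.*

*Proof.* After a shift, assume $\inf M=0$. Let $F$ and $L$ be the minimal free resolutions of $M$ and $N^*$, and set $W=F\otimes L$. Then $L^*\simeq N$ and $W^*\simeq\mathbf R\mathrm{Hom}(M,N)$. By Lemma 1(i), $\theta_{W,k}$ is invertible.

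A basis element $x$ of $F_0$ defines a chain map $u\colon L\to W$, $y\mapsto x\otimes y$, which is split injective in each degree. Both complexes are minimal, so $\operatorname{Hom}(u,k)$ is a surjection of complexes with zero differential. By naturality,
$$\operatorname{Hom}(u,k)\circ\theta_{W,k}=\theta_{L,k}\circ(u^*\otimes^{\mathbf L}k).$$
Hence $\theta_{L,k}$ induces surjections
$$\mathrm H_{-i}(N\otimes^{\mathbf L}k)\longrightarrow\operatorname{Hom}(L_i,k)$$
for all $i$. The source vanishes for $i>-\inf N$, so $L$ is bounded. Thus $N\simeq L^*$ is perfect, and part (a) finishes the proof. ∎
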